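# The inclusions between classes of interpolating sequences for weighted Bergman spaces of the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B^p_\alpha$, $0<p\le\infty$, $\alpha\ge-1/p$, be the weighted Bergman spaces of the unit ball of $\mathbb C^n$, with the Hardy spaces and the growth spaces included. We prove that every $B^p_\alpha$-interpolating sequence is $B^{p'}_{\alpha'}$-interpolating if and only if $\alpha+1/p\le\alpha'+1/p'$ and $\alpha+n/p\le\alpha'+n/p'$. This is the sharp form of a theorem of Jevtić, Massaneda and Thomas. In particular, for $n\ge2$ no two of these spaces have the same interpolating sequences.

## §0. Introduction.

For $0<p\le\infty$ and $\alpha>-1/p$, the weighted Bergman space $B^p_\alpha$ consists of the holomorphic functions $f$ on the unit ball $\mathbb B^n$ for which $(1-|z|^2)^\alpha f$ belongs to $L^p$. The scale is completed by the Hardy spaces $B^p_{-1/p}=H^p$, and it contains the growth spaces $A^{-\alpha}=B^\infty_\alpha$. We write $Int(B^p_\alpha)$ for the class of interpolating sequences of $B^p_\alpha$. The purpose of this paper is to find all inclusions between these classes.

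In the disc they can be read off from the theorems of Carleson [Ca] and Seip [Se] and their $L^p$ versions (see [JMT, §5]): the class depends only on $\alpha+1/p$ and increases with it. For $n\ge2$ there are sufficient density conditions [MM], but the classes have to be compared without a geometric description. Jevtić, Massaneda and Thomas [JMT, Theorem 3.3] proved that $Int(B^p_\alpha)\subset Int(B^{p'}_{\alpha'})$ in each of the cases
$$
p\le p',\quad \alpha+\tfrac{n+1}p<\alpha'+\tfrac{n+1}{p'};\qquad\qquad p\ge p',\quad \alpha+\tfrac1p<\alpha'+\tfrac1{p'} .
$$

They left open the conjecture of Thomas [Th] that $Int(H^p)\subset Int(H^{p'})$ for $p'<p$. It was proved by Amar [Am2], [Am3] (the case $p'\le1$ is elementary), and this seems to be the only inclusion added since. In the negative direction, one can place a sequence in a complex line, as in [Am1] and [JMT]. This shows that $\alpha+n/p\le\alpha'+n/p'$ is necessary.

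We prove that for all values of the parameters
$$
Int(B^p_\alpha)\subset Int(B^{p'}_{\alpha'})\quad\Longleftrightarrow\quad \alpha+\frac1p\le\alpha'+\frac1{p'}\ \text{ and }\ \alpha+\frac np\le\alpha'+\frac n{p'} .
$$
Thus $n+1$ can be replaced by $n$, equality is allowed in both conditions, and there are no further inclusions. For example, $Int(H^p)\subset Int(A^{-\alpha})$ exactly when $\alpha\ge(n-1)/p$, whereas [JMT] requires $\alpha>n/p$.

Definitions and two estimates for integral means are collected in §1. In §2 we use extremal functions to obtain the inclusion when both inequalities are strict. In §3 we show that the weight of a Bergman space can be lowered slightly without losing interpolation, and we deduce the cases of equality. In §4 we construct the sequences that prove necessity. An appendix (§5) contains a short proof of Amar's theorem.

## §1. Definitions and preliminary estimates.

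**1.1. Notations.** Put $\langle z,w\rangle=\sum z_j\bar w_j$ and $\delta(z)=1-|z|^2$. Let $dm$ and $d\sigma$ be the normalized measures on $\mathbb B^n$ and on the unit sphere $S$, and let $d\tau=\delta^{-n-1}dm$ be the invariant measure. The involution exchanging $0$ and $a$ is $\varphi_a$. The invariant distance $d(z,w)=|\varphi_z(w)|$ has balls $E(z,\rho)$ and satisfies
$$
1-d(z,w)^2=\frac{\delta(z)\delta(w)}{|1-\langle z,w\rangle|^2}.\tag{1}
$$
It follows that
$$
\tfrac12(1-|z|)\le 1-|w|\le 2(1-|z|)\qquad\text{if } d(z,w)\le\tfrac13 .\tag{2}
$$
A set is *separated* if the distances between its distinct points have a positive lower bound, called its separation constant.

We write $M_p(f,r)$ for the $L^p(\sigma)$ norm of $\zeta\mapsto f(r\zeta)$. It increases with $r$ when $f$ is holomorphic. For $k\ge0$ and $\Lambda\subset\mathbb B^n$ we set
$$
r_k=1-2^{-k},\qquad \Lambda_k=\{a\in\Lambda:\ r_k\le|a|<r_{k+1}\}.
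$$

**1.2. The spaces.** The norm $\|f\|_{p,\alpha}$ is $\|\delta^\alpha f\|_{L^p(m)}$ if $\alpha>-1/p$, and $\sup_r M_p(f,r)$ if $\alpha=-1/p$. To the pair $(p,\alpha)$ we attach the indices
$$
\beta=\alpha+\frac1p,\qquad \gamma=\alpha+\frac np,\qquad s=\alpha+\frac{n+1}p .
$$
Those of $(p',\alpha')$ are $\beta',\gamma',s'$. Thus $0\le\beta\le\gamma$, and $\beta=0$ for the Hardy spaces.

For $\beta>0$, polar coordinates and the monotonicity of the means give
$$
\|f\|_{p,\alpha}\approx\big\|\{2^{-k\beta}M_p(f,r_k)\}_{k\ge0}\big\|_{\ell^p},\tag{3}
$$
uniformly for $\beta$ in compact subsets of $(0,\infty)$. Hence $M_p(f,r)\lesssim\|f\|_{p,\alpha}(1-r)^{-\beta}$, which is also true for $\beta=0$. We get the continuous inclusions
$$
B^p_\alpha\subset B^{p'}_{\alpha'}\qquad\text{if } p'\le p\text{ and }\beta<\beta' .\tag{4}
$$
The operator
$$
U_af(z)=\frac{\delta(a)^s}{(1-\langle z,a\rangle)^{2s}}\,f(\varphi_a(z))
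$$
is an isometry of $B^p_\alpha$ [JMT, Lemma 1.7]. Evaluating at the origin gives
$$
|f(a)|\lesssim\|f\|_{p,\alpha}\,\delta(a)^{-s}.\tag{5}
$$

**1.3. Interpolation and weak interpolation.** Let $\Lambda$ be a sequence of distinct points of $\mathbb B^n$. Let $\ell^p_s$ be the space of families $v=\{v_a\}_{a\in\Lambda}$ for which $\|v\|=\|\{\delta(a)^sv_a\}\|_{\ell^p}$ is finite.

*Definition.* We write $\Lambda\in Int(B^p_\alpha)$ if each $v\in\ell^p_s$ is the restriction to $\Lambda$ of some $f\in B^p_\alpha$.

Apply the open mapping theorem to the complete space of those $f\in B^p_\alpha$ whose restriction lies in $\ell^p_s$. It shows that $f$ can be chosen with $\|f\|_{p,\alpha}\le M\|v\|$. We call any such $M\ge1$ an interpolation constant.

*Definition.* We write $\Lambda\in W(B^p_\alpha)$ if there is a bounded family $\{F_a\}_{a\in\Lambda}$ in $B^p_\alpha$ such that $F_a(0)=1$ and $F_a=0$ on $\varphi_a(\Lambda\setminus\{a\})$.

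Through the operators $U_a$, this is equivalent to the existence of a bounded family $\{f_a\}$ in $B^p_\alpha$ with
$$
f_a(a)=\delta(a)^{-s},\qquad f_a=0\ \text{ on }\Lambda\setminus\{a\}.\tag{6}
$$
This is property (\*) of [JMT], also known as weak interpolation or dual boundedness.

**Lemma 1.1.** *We have $Int(B^p_\alpha)\subset W(B^p_\alpha)$, and every sequence in $W(B^p_\alpha)$ is separated. If $B^p_\alpha\subset B^{p'}_{\alpha'}$ continuously, then $W(B^p_\alpha)\subset W(B^{p'}_{\alpha'})$.*

*Proof.* The data in (6) have norm one, which gives the first assertion. By (5) the $F_a$ are equicontinuous at $0$, so they have no zeros in a fixed neighbourhood of $0$. This gives the second. The third holds because the values prescribed for $F_a$ do not depend on $(p,\alpha)$. ∎

The next fact is [JMT, Lemma 1.8].

**Lemma 1.2.** *Let $\Lambda\subset\mathbb B^1$. Then $\Lambda\times\{0\}\in Int(B^p_\alpha(\mathbb B^n))$ if and only if $\Lambda\in Int(B^p_{\alpha+(n-1)/p}(\mathbb B^1))$.*

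Indeed, the two spaces have the same index $s$, and both restriction and trivial extension are bounded between them.

**1.4. Integral means.** Set $\operatorname{osc}_\rho f(z)=\sup\{|f(w)-f(z)|: d(z,w)\le\rho\}$.

**Lemma 1.3.** *Let $f$ be holomorphic in $\mathbb B^n$, $0<p\le\infty$ and $0<u\le1/2$.*

*(a) If $0<\rho\le1/4$, then $M_p(\operatorname{osc}_\rho f,1-u)\le C\rho\,M_p(f,1-u/2)$.*

*(b) If $Y\subset\{u\le1-|z|\le2u\}$ is separated, then $u^{n/p}\|f|_Y\|_{\ell^p}\le CM_p(f,1-u/2)$.*

*The constants depend only on $n$, $p$ and, in (b), the separation constant.*

*Proof.* (a) The Schwarz lemma applied to $f\circ\varphi_z$ gives $\operatorname{osc}_\rho f(z)\le8\rho\sup_{E(z,1/4)}|f|$. By (2), this settles $p=\infty$. For $p<\infty$ the sub-mean value inequality gives
$$
(\operatorname{osc}_\rho f(z))^p\le C\rho^p\int_{E(z,1/3)}|f|^p\,d\tau .
$$
Fix $z$ with $|z|=1-u$ and average over its images under the unitary group. The last integral becomes $\int_{E(z,1/3)}M_p(f,|w|)^p\,d\tau(w)$, which is at most $CM_p(f,1-u/2)^p$ by (2).

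(b) The case $p=\infty$ is clear. Otherwise choose $\rho\le1/3$ so that the balls $E(y,\rho)$, $y\in Y$, are disjoint. We have $|f(y)|^p\le C\int_{E(y,\rho)}|f|^pd\tau$. By (2) these balls lie in $\{|z|\le1-u/2\}$, whose $\tau$-measure is at most $Cu^{-n}$. Sum over $y$ and use polar coordinates. ∎

## §2. Inclusions for $W(B^p_\alpha)$.

The passage from $n+1$ to $n$ comes from choosing the functions $F_a$ with minimal norm, since they then satisfy a better bound than (5). Such extremal functions are familiar from the theory of Bergman spaces of the disc [He], [DKSS]. For $p=2$ the following estimate is contained in [AHMR].

**Lemma 2.1.** *Let $p<\infty$, and let $F\in B^p_\alpha$ satisfy $F(0)=1$ and vanish on a set $Z$. There is a function $G$ with the same properties such that $\|G\|_{p,\alpha}\le\|F\|_{p,\alpha}$ and*
$$
|G(w)|\le C\|F\|_{p,\alpha}\,\delta(w)^{-\gamma},\qquad w\in\mathbb B^n,
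$$
*where $C=C(n,p,\alpha)$.*

*Proof.* By Montel's theorem and Fatou's lemma, there is a function $G$ of minimal norm among those equal to $1$ at $0$ and vanishing on $Z$. Write $\|G\|_{p,\alpha}^p=\int|G|^pd\mu$. Here $d\mu=\delta^{\alpha p}dm$, or in the Hardy case $\mu=\sigma$ and we use boundary values.

Fix $w\in\mathbb B^n$ and let
$$
h(z)=\frac{1+\langle z,w\rangle}{1-\langle z,w\rangle}.
$$
For real $t$, the function $Ge^{t(h-1)}$ is a competitor. Differentiating the $p$-th power of its norm at $t=0$ gives
$$
\int|G|^p\operatorname{Re}h\,d\mu=\int|G|^pd\mu .
$$
On the closed ball,
$$
\operatorname{Re}h(z)=\frac{1-|\langle z,w\rangle|^2}{|1-\langle z,w\rangle|^2}\ge\frac{\delta(w)}{|1-\langle z,w\rangle|^2}.
$$
Hence $G(z)\,\delta(w)^{1/p}(1-\langle z,w\rangle)^{-2/p}$ has norm at most $\|G\|_{p,\alpha}$. Its value at $w$ is $G(w)\delta(w)^{-1/p}$. Now apply (5) and note that $s-1/p=\gamma$. ∎

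**Lemma 2.2.** *If $p<q\le\infty$ and $\alpha_1+n/q=\alpha+n/p$, then $W(B^p_\alpha)\subset W(B^q_{\alpha_1})$.*

*Proof.* By Lemma 2.1 we may assume that each $G=F_a$ satisfies $\|G\|_{p,\alpha}\le K$ and $|G|\le K\delta^{-\gamma}$, with $K$ independent of $a$. We must bound $\|G\|_{q,\alpha_1}$. This is immediate if $q=\infty$ or $\gamma=0$, so assume $q<\infty$ and $\gamma>0$. Observe that
$$
\alpha_1q=\alpha p+\gamma(q-p).
$$

Case $\alpha>-1/p$. We have $\delta^{\alpha_1q}|G|^q\le K^{q-p}\delta^{\alpha p}|G|^p$, and it suffices to integrate.

Case $\alpha=-1/p$. Let $G^*(\zeta)=\sup_{r<1}|G(r\zeta)|$. The Hardy–Littlewood maximal theorem on slices gives $\int_S(G^*)^pd\sigma\lesssim K^p$. With $u=1-r^2$,
$$
\|G\|_{q,\alpha_1}^q\le n\int_S\int_0^\infty\min\big(G^*(\zeta),Ku^{-\gamma}\big)^q\,u^{\gamma(q-p)-1}\,du\,d\sigma(\zeta).
$$
Splitting the inner integral at $u=(K/G^*(\zeta))^{1/\gamma}$, we find that it equals
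$$
\Big(\frac1{\gamma(q-p)}+\frac1{\gamma p}\Big)K^{q-p}G^*(\zeta)^p .
$$
Thus $\|G\|_{q,\alpha_1}\lesssim K$. ∎

To return to interpolation we use the series from the proof of [JMT, Theorem 3.3]. The dependence of its norm on the loss $\eta$ will matter in §3.

**Lemma 2.3.** *Let $\beta>0$, $\Lambda\in W(B^p_\alpha)$ and $\kappa=\max(0,1-1/p)$. For $0<\eta\le1$ there is a linear extension operator from $\ell^p_{s+\eta}$ to $B^p_{\alpha+\eta}$ of norm at most $C\eta^{-\kappa}$, where $C$ does not depend on $\eta$.*

*Proof.* Set
$$
g_a(z)=\Big(\frac{\delta(a)}{1-\langle z,a\rangle}\Big)^{n+2},\qquad h_a(z)=|g_a(z)|\Big(\frac{\delta(z)}{\delta(a)}\Big)^\eta .
$$
Both $\delta(z)$ and $\delta(a)$ are at most $2|1-\langle z,a\rangle|$, so $h_a\le2^{n+2}$. Lemma 1.3(b), with exponent $1$ and $u=2^{-k-1}$, together with [Ru, 1.4.10] gives
$$
2^{-kn}\sum_{a\in\Lambda_k}\frac1{|1-\langle a,z\rangle|^{n+2}}\lesssim\int_S\frac{d\sigma(\zeta)}{|1-r_{k+2}\langle\zeta,z\rangle|^{n+2}}\lesssim\frac1{(2^{-k}+\delta(z))^2}.
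$$
Consequently
$$
\sum_{a\in\Lambda}h_a(z)\lesssim\sum_{k\ge0}\frac{(2^k\delta(z))^\eta}{(1+2^k\delta(z))^2}\lesssim\frac1\eta .\tag{7}
$$

With $f_a$ as in (6), define
$$
\mathcal Ev=\sum_a v_a\,\delta(a)^sf_a\,g_a .
$$
On compact sets the terms are $O(\delta(a)^{n+1})$, and $\Lambda_k$ has $O(2^{kn})$ points. So $\mathcal Ev$ is holomorphic, and it equals $v$ on $\Lambda$. With $\lambda_a=\delta(a)^{s+\eta}|v_a|$ we have
$$
\delta^\eta|\mathcal Ev|\le\sum_a\lambda_a|f_a|h_a .
$$
For $p=\infty$ the result now follows from (7). For $p<\infty$ we obtain
$$
(\delta^\eta|\mathcal Ev|)^p\lesssim\eta^{-\kappa p}\sum_a\lambda_a^p|f_a|^p ,
$$
by subadditivity if $p\le1$, and by Hölder's inequality with the weights $h_a$ if $p>1$. Integrate against $\delta^{\alpha p}dm$. ∎

**Proposition 2.4.** *If $\beta<\beta'$ and $\gamma<\gamma'$, then $W(B^p_\alpha)\subset Int(B^{p'}_{\alpha'})$, with a bounded linear extension operator.*

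*Proof.* Let $\Lambda\in W(B^p_\alpha)$ and choose $0<\eta<\min(1,\beta'-\beta,\gamma'-\gamma)$. By Lemma 2.3 it suffices to show that $\Lambda\in W(B^{p'}_{\alpha'-\eta})$.

If $p'\le p$, this follows from (4) and Lemma 1.1. If $p'>p$, Lemma 2.2 gives $\Lambda\in W(B^{p'}_{\alpha_1})$ with $\alpha_1=\gamma-n/p'<\alpha'-\eta$, and we use (4) and Lemma 1.1 again. ∎

## §3. Inclusions for $Int(B^p_\alpha)$.

The cases of equality require a small gain in the weight. The next lemma is in the spirit of Šneĭberg's stability theorem for operators on interpolation scales (see [KM]). We prove it directly, using an average of dilations that acts approximately as multiplication by $\delta^\varepsilon$.

**Lemma 3.1.** *Let $\Lambda$ be separated, $0<p\le\infty$ and $\beta_0>0$. There is $c\in(0,\beta_0/2]$ with the following property. If $\beta_0\le\beta\le\beta_0+1$ and $\Lambda\in Int(B^p_\alpha)$ with constant $M$, then $\Lambda\in Int(B^p_{\alpha-\varepsilon})$ for $0<\varepsilon\le c/M$.*

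*Proof.* Constants will depend only on $n,p,\beta_0$ and the separation constant. Let $0<\varepsilon\le\beta_0/2$. For $f\in B^p_\alpha$ put
$$
D_jf(z)=f(r_jz),\qquad Jf=(1-2^{-\varepsilon})\sum_{j\ge0}2^{-j\varepsilon}D_jf .
$$
For holomorphic $g$, define $\mathcal Rg$ on $\Lambda$ by $(\mathcal Rg)_a=2^{k\varepsilon}g(a)$ for $a\in\Lambda_k$.

*Claim.* $\|Jf\|_{p,\alpha-\varepsilon}\le C\|f\|_{p,\alpha}$ and $\|\mathcal RJf-f|_\Lambda\|_{\ell^p_s}\le C\varepsilon\|f\|_{p,\alpha}$.

Let $H_k=2^{k\varepsilon}Jf-f$. Since $(1-2^{-\varepsilon})\sum_{j\ge k}2^{(k-j)\varepsilon}=1$, we have
$$
H_k=(1-2^{-\varepsilon})\Big(\sum_{j<k}2^{(k-j)\varepsilon}D_jf+\sum_{j\ge k}2^{(k-j)\varepsilon}(D_jf-f)\Big).
$$
In the first sum we use $M_p(D_jf,r_{k+2})\le M_p(f,r_j)$. In the second we use
$$
M_p(D_jf-f,r_{k+2})\le C2^{k-j}M_p(f,r_{k+3}).
$$
This is trivial for $k\le j<k+4$. For $j\ge k+4$ it follows from Lemma 1.3(a), because $d(z,r_jz)\le2^{k+2-j}$ when $|z|=r_{k+2}$.

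Set
$$
x_k=2^{-k\beta}M_p(f,r_k),\qquad y_k=2^{-k\beta}M_p(H_k,r_{k+2}),\qquad \nu=\min(1,p).
$$
Since $M_p^\nu$ is subadditive, $1-2^{-\varepsilon}\le\varepsilon$ and $\beta-\varepsilon\ge\beta_0/2$, we get
$$
y_k^\nu\le C\varepsilon^\nu\Big(\sum_{j<k}2^{-(k-j)\nu\beta_0/2}x_j^\nu+x_{k+3}^\nu\Big).
$$
Young's inequality in $\ell^{p/\nu}$ and (3) give $\|y\|_{\ell^p}\le C\varepsilon\|f\|_{p,\alpha}$.

Now
$$
2^{-k(\beta-\varepsilon)}M_p(Jf,r_k)=2^{-k\beta}M_p(f+H_k,r_k)\le C(x_k+y_k),
$$
which proves the first part of the claim by (3). On $\Lambda_k$ we have $\mathcal RJf-f=H_k$. Since $s=\beta+n/p$, Lemma 1.3(b) bounds the $\ell^p_s$ norm of $H_k|_{\Lambda_k}$ by $Cy_k$. This proves the second part.

Take $c=\min(\beta_0/2,1/(2C))$, with $C$ from the claim, and let $\varepsilon\le c/M$. Given $w\in\ell^p_s$, choose $f$ with $f|_\Lambda=w$ and $\|f\|_{p,\alpha}\le M\|w\|$. Then
$$
\|Jf\|_{p,\alpha-\varepsilon}\le CM\|w\|,\qquad \|w-\mathcal RJf\|\le\tfrac12\|w\|.
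$$
Repeat with $w-\mathcal RJf$ in place of $w$, and sum the functions obtained. Their norms decrease geometrically, so the sum is a function $g\in B^p_{\alpha-\varepsilon}$ with $\mathcal Rg=w$. Since $2^{k\varepsilon}\approx\delta(a)^{-\varepsilon}$ on $\Lambda_k$, every element of $\ell^p_{s-\varepsilon}$ is interpolated in this way. ∎

In the disc, the following consequence is contained in the work of Seip [Se] and of Schuster and Seip [SS].

**Lemma 3.2.** *Let $\beta>0$. Assume that $\Lambda\in Int(B^p_\alpha)$, or that $p<\infty$ and $\Lambda\in W(B^p_\alpha)$. Then $\Lambda\in W(B^p_{\alpha-\eta})$ for some $\eta\in(0,\beta)$.*

*Proof.* The sequence is separated, and we use Lemma 3.1 with $\beta_0=\beta$. Under the first assumption it applies directly.

Under the second, Lemma 2.3 gives $\Lambda\in Int(B^p_{\alpha+\eta})$ with constant $C\eta^{-\kappa}$, where $\kappa<1$. For small $\eta$ we have $2\eta\le c\eta^\kappa/C$. Hence Lemma 3.1 applies to $B^p_{\alpha+\eta}$ with $\varepsilon=2\eta$. ∎

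We can now state the main result.

**Theorem 3.3.** *Let $n\ge1$, $0<p,p'\le\infty$, $\alpha\ge-1/p$ and $\alpha'\ge-1/p'$. Then $Int(B^p_\alpha)\subset Int(B^{p'}_{\alpha'})$ if and only if*
$$
\alpha+\frac1p\le\alpha'+\frac1{p'}\qquad\text{and}\qquad\alpha+\frac np\le\alpha'+\frac n{p'} .
$$

Since $\gamma-\beta=(n-1)/p$, the pair $(\beta,\gamma)$ determines $(p,\alpha)$ when $n\ge2$. This gives the following corollary.

**Corollary 3.4.** *If $n\ge2$ and $(p,\alpha)\ne(p',\alpha')$, then $Int(B^p_\alpha)\ne Int(B^{p'}_{\alpha'})$.*

The comment after Theorem 3.3 in the arXiv version of [JMT] asserts that the inclusion fails whenever $s>s'$. The argument given there proves failure when $\gamma>\gamma'$, and the assertion should be read with $n$ in place of $n+1$.

*Proof of Theorem 3.3.* Necessity is proved in §4. Assume $\beta\le\beta'$ and $\gamma\le\gamma'$, and let $\Lambda\in Int(B^p_\alpha)$.

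Case $\beta>0$. By Lemma 3.2, $\Lambda\in W(B^p_{\alpha-\eta})$ for some $\eta>0$. Since $\beta-\eta<\beta'$ and $\gamma-\eta<\gamma'$, Proposition 2.4 applies.

Case $\beta=0$, $p'\le p$. If $\beta'>0$, then
$$
\gamma'=\beta'+\frac{n-1}{p'}>\frac{n-1}p=\gamma,
$$
and Proposition 2.4 applies. If $\beta'=0$, both spaces are Hardy spaces. Either they coincide, or the inclusion is Amar's theorem (Lemma 5.1).

Case $\beta=0$, $p'>p$, $n\ge2$. Choose $q$ with $p<q<p'$ and put $\alpha_1=\gamma-n/q$. By Lemma 2.2, $\Lambda\in W(B^q_{\alpha_1})$. The indices of this space are $\gamma_1=\gamma\le\gamma'$ and
$$
\beta_1=\gamma-\frac{n-1}q\le\gamma'-\frac{n-1}{p'}=\beta'.
$$
Moreover $\beta_1=(n-1)(1/p-1/q)>0$ and $q<\infty$. Lemma 3.2 therefore gives $\Lambda\in W(B^q_{\alpha_1-\eta})$ for some $\eta>0$, and Proposition 2.4 applies.

Case $\beta=0$, $p'>p$, $n=1$. This case is classical. Lemma 2.2 gives $\Lambda\in W(H^\infty)$, and in the disc $W(H^\infty)=Int(H^\infty)$ by Carleson's theorem [Ca]. We conclude by the second case, with $p=\infty$. ∎

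**Remark.** For $n\ge2$ and $(p,\alpha)\ne(p',\alpha')$, each case ends with Proposition 2.4 or Lemma 5.1. The interpolation in $B^{p'}_{\alpha'}$ is therefore performed by a bounded linear operator.

## §4. Necessity of the conditions.

When $n\ge2$ and $p'<p$, sequences in a complex line do not detect the condition $\beta\le\beta'$. We use sequences spread evenly over a lacunary family of spheres. The construction combines products like those of Horowitz [Ho] with homogeneous polynomials of Ryll–Wojtaszczyk type [RW], built from separated sets of directions as in [Al].

On $S$ consider the pseudometric $\varrho(\xi,\zeta)=(1-|\langle\xi,\zeta\rangle|^2)^{1/2}$. It is proportional to the Hilbert–Schmidt distance between the orthogonal projections onto $\mathbb C\xi$ and $\mathbb C\zeta$. An open $\varrho$-ball of radius $t$ has $\sigma$-measure $\min(t,1)^{2n-2}$. Fix $L=L(n)\ge3$ such that
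$$
\sum_{l\ge1}(l+2)^{2n-2}e^{-l^2L^2/8}\le\tfrac12 .
$$
For an integer $N\ge L^2$, let $t=L/\sqrt N$. Choose a maximal set $Z_N\subset S$ whose points have mutual $\varrho$-distances at least $t$; for $n=1$ it is a single point. Put
$$
X_N=\{\omega\zeta:\ \zeta\in Z_N,\ \omega^N=1\}.
$$

**Lemma 4.1.**

*(a) There is a homogeneous polynomial $P$ of degree $N$ with $P=1$ on $X_N$ and $|P(z)|\le3|z|^N$.*

*(b) Every function on $X_N$ bounded by $1$ is the restriction of a polynomial $Q$ with $|Q(z)|\le3\max(|z|^N,|z|^{3N})$ on $\mathbb C^n$.*

*Proof.* Let $\xi\in S$. At most one $\zeta\in Z_N$ has $\varrho(\xi,\zeta)<t/2$. By comparison of measures, for $l\ge1$ at most $(l+2)^{2n-2}$ points satisfy $lt/2\le\varrho(\xi,\zeta)<(l+1)t/2$. For those points $|\langle\xi,\zeta\rangle|^N\le e^{-l^2L^2/8}$. Hence
$$
\sum_{\zeta\in Z_N}|\langle\xi,\zeta\rangle|^N\le\tfrac32\quad(\xi\in S),\qquad\sum_{\zeta\in Z_N\setminus\{\xi\}}|\langle\xi,\zeta\rangle|^N\le\tfrac12\quad(\xi\in Z_N).\tag{8}
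$$

(a) By (8), the matrix $(\langle\xi,\zeta\rangle^N)_{\xi,\zeta\in Z_N}$ has an inverse of norm at most $2$ on $\ell^\infty$. So we can take $P=\sum c_\zeta\langle z,\zeta\rangle^N$ with $|c_\zeta|\le2$.

(b) Let
$$
K(\lambda)=\lambda^N\Big(\frac1N\sum_{l=0}^{N-1}\lambda^l\Big)^2 .
$$
Then $K(1)=1$, and $K$ vanishes at the other $N$-th roots of unity. Parseval's identity gives
$$
\sum_{\omega^N=1}|K(\bar\omega\lambda)|=\frac{|\lambda|^N}N\sum_{l=0}^{N-1}|\lambda|^{2l}\le|\lambda|^N\max(1,|\lambda|^{2N}).
$$
By this and (8), the matrix $(K(\langle y,x\rangle))_{y,x\in X_N}$ differs from the identity by at most $1/2$ in the $\ell^\infty$ operator norm. So we can take $Q=\sum c_xK(\langle z,x\rangle)$ with $|c_x|\le2$. The same two estimates give the bound for $Q$. ∎

The next lemma shows that vanishing on a dilate of $X_N$ forces the means of a function to grow.

**Lemma 4.2.** *Let $0<p\le1$ and $T\ge32L^2$. Let $f$ be holomorphic in $\mathbb B^n$ and vanish on $e^{-T/N}X_N$. Put $\Phi(u)=M_p(f,1-u)^p$. Then for $T/N\le u\le1/2$,*
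$$
\Phi(u)\le C\Big(e^{-Tp}\,\Phi\big(\tfrac1{2N}\big)+T^{-p/2}\,\Phi\big(\tfrac u2\big)\Big),\qquad C=C(n,p).
$$

*Proof.* Set
$$
I(\zeta,r)=\int_0^{2\pi}|f(re^{i\theta}\zeta)|^p\frac{d\theta}{2\pi},\qquad \Sigma(u)=N^{1-n}\sum_{\zeta\in Z_N}I(\zeta,1-u).
$$
It suffices to prove the three inequalities
$$
\Phi(u)\le C\Sigma(u)+CT^{-p/2}\Phi(u/2),\tag{9}
$$
$$
\Sigma(u)\le(16e^{-T})^p\,\Sigma(1/N),\tag{10}
$$
$$
\Sigma(1/N)\le C\Phi(1/(2N)).\tag{11}
$$

*Proof of (9).* By the maximality of $Z_N$, we can partition $S$ into Borel sets $S_\zeta\subset\{\xi:\varrho(\xi,\zeta)<t\}$, $\zeta\in Z_N$, each invariant under multiplication by unimodular scalars. For $\xi\in S_\zeta$ put
$$
\pi(\xi)=\frac{\langle\xi,\zeta\rangle}{|\langle\xi,\zeta\rangle|}\,\zeta .
$$
Then $\langle\xi,\pi(\xi)\rangle=|\langle\xi,\zeta\rangle|\ge1-t^2$. With $r=1-u$, formula (1) gives
$$
d(r\xi,r\pi(\xi))^2\le1-(1+t^2/u)^{-2}\le\frac{2t^2}u\le\frac{2L^2}T .
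$$
Thus, with $\rho=L\sqrt{2/T}\le1/4$,
$$
|f(r\xi)|^p\le|f(r\pi(\xi))|^p+(\operatorname{osc}_\rho f(r\xi))^p .
$$
Since $\pi(e^{i\theta}\xi)=e^{i\theta}\pi(\xi)$, the integral of the first term over $S_\zeta$ is $\sigma(S_\zeta)I(\zeta,r)$. Also $\sigma(S_\zeta)\le L^{2n-2}N^{1-n}$. Lemma 1.3(a) bounds the integral of the second term, and (9) follows.

*Proof of (10).* For $\zeta\in Z_N$ we can write $f(\lambda\zeta)=(\lambda^N-e^{-T})g(\lambda)$, with $g$ holomorphic in the disc. The first factor has modulus at most $2e^{-T}$ on $|\lambda|=1-u$. It has modulus at least $\frac14-e^{-T}\ge\frac18$ on the larger circle $|\lambda|=1-1/N$. As the means of $|g|^p$ increase, (10) follows.

*Proof of (11).* Distinct points $x,y\in X_N$ satisfy
$$
|1-\langle x,y\rangle|\ge\min\big(t^2/2,\,2\sin(\pi/N)\big)\ge4/N .
$$
For $r=1-1/N$ this gives
$$
|1-r^2\langle x,y\rangle|^2\ge(1-r^2)^2+r^4|1-\langle x,y\rangle|^2\ge2(1-r^2)^2 .
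$$
So $d(rx,ry)\ge1/2$ by (1). Lemma 1.3(b) now yields
$$
N^{-n}\sum_{x\in X_N}|f(re^{i\theta}x)|^p\le C\Phi(1/(2N))
$$
for every $\theta$. Averaging in $\theta$ gives (11). ∎

**Theorem 4.3.** *Let $n\ge1$, $0<p\le1$ and $0<b_1<b_2$. There is a sequence $\Lambda\in Int(A^{-b_2})$ with the following property. If a holomorphic function $f$ vanishes at all but finitely many points of $\Lambda$ and satisfies $M_p(f,r)=O((1-r)^{-b_1})$, then $f=0$.*

*Proof.* Fix $b_1<b<b'<b_2$. For a large integer $R$ put
$$
T=b\log R,\qquad N_k=R^k,\qquad\Gamma_k=e^{-T/N_k}X_{N_k},\qquad\Lambda=\bigcup_{k\ge1}\Gamma_k .
$$
We take $R$ so large that $R\ge L^2$, $T\ge32L^2$, $1+3R^b\le R^{b'}$, and
$$
12\sum_{l\ge1}R^{3b+lb_2-bR^l}\le\tfrac12,\tag{12}
$$
$$
C\big((2TR)^{b_1p}R^{-bp}+2^{b_1p}T^{-p/2}\big)\le\tfrac12 .\tag{13}
$$
Here $C$ is the constant of Lemma 4.2. Both left-hand sides tend to $0$ as $R\to\infty$.

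*Uniqueness.* Let $f$ be as in the statement. Choose $k_0\ge2$ such that $f$ vanishes on $\Gamma_k$ for $k\ge k_0$ and $u_0=T/N_{k_0-1}\le1/2$. By assumption,
$$
H=\sup_{0<u\le u_0}u^{b_1p}\Phi(u)<\infty .
$$
Each $u\in(0,u_0]$ satisfies $T/N_k\le u\le TR/N_k$ for some $k\ge k_0$. Lemma 4.2 with $N=N_k$, together with (13), gives
$$
u^{b_1p}\Phi(u)\le C\big(R^{-bp}(2N_ku)^{b_1p}+2^{b_1p}T^{-p/2}\big)H\le H/2 .
$$
Hence $H=0$ and $f=0$.

*Interpolation.* Let $P_j$ be the polynomial of Lemma 4.1(a) for $N=N_j$, and set
$$
\Pi_k=\prod_{j>k}(1-e^TP_j).
$$
The product converges locally uniformly and vanishes on $\Gamma_j$ for all $j>k$. If $|z|\le e^{-T/N_k}$, then (12) gives
$$
\sum_{j>k}e^T|P_j(z)|\le3\sum_{l\ge1}R^{b-bR^l}\le\tfrac18 .
$$
Therefore
$$
\tfrac12\le|\Pi_k|\le2\qquad\text{on }\Gamma_1\cup\dots\cup\Gamma_k .\tag{14}
$$

For general $z\ne0$ write $|z|=e^{-u}$. Each factor with $N_ju<1$ has modulus at most $R^{b'}$, and the number $l$ of such factors satisfies $R^l\le\max(1,(N_ku)^{-1})$. The remaining factors contribute at most $\prod_{i\ge0}(1+3e^Te^{-R^i})$. Thus
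$$
|\Pi_k(z)|\le C_R\max\big(1,(N_ku)^{-b'}\big).\tag{15}
$$

On $\ell^\infty_{b_2}$ we use the equivalent norm $\sup_kN_k^{-b_2}\max_{\Gamma_k}|v|$. Let $v$ have norm at most $1$. By (14) and Lemma 4.1(b), applied in the variable $e^{T/N_k}z$, there is a polynomial $Q_k$ with
$$
Q_k\Pi_k=v\ \text{ on }\Gamma_k,\qquad|Q_k(z)|\le6R^{3b}N_k^{b_2}|z|^{N_k}\ \text{ on }\mathbb B^n .
$$
Let $g=\sum_kQ_k\Pi_k$. The series converges locally uniformly. By (15) and the inequality $\delta(z)\le2u$,
$$
\delta(z)^{b_2}|g(z)|\le C_R\sum_k(N_ku)^{b_2}\max\big(1,(N_ku)^{-b'}\big)e^{-N_ku}\le C_R' ,
$$
because $b_2>b'$ and the numbers $N_ku$ form a geometric progression.

On $\Gamma_j$ the terms with $k<j$ vanish, and the term with $k=j$ equals $v$. By (14) and (12),
$$
N_j^{-b_2}|g-v|\le12R^{3b}\sum_{l\ge1}R^{lb_2}e^{-TR^l}\le\tfrac12\qquad\text{on }\Gamma_j .
$$
So each $v$ in the unit ball is interpolated, up to an error of norm at most $1/2$, by a function of norm at most $C_R'$. Iterating as in Lemma 3.1, we get $\Lambda\in Int(A^{-b_2})$. ∎

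*End of the proof of Theorem 3.3.* Suppose first that $\beta>\beta'$. Choose $\beta'<b_1<b_2<\beta$, and let $\Lambda$ be given by Theorem 4.3 for the exponent $\min(1,p')$. Both indices of $A^{-b_2}$ equal $b_2$, and $b_2<\beta\le\gamma$. Proposition 2.4 therefore gives $\Lambda\in Int(B^p_\alpha)$.

On the other hand, every $f\in B^{p'}_{\alpha'}$ satisfies $M_{\min(1,p')}(f,r)=O((1-r)^{-b_1})$. So no such $f$ can vanish at all points of $\Lambda$ except one, and $\Lambda\notin Int(B^{p'}_{\alpha'})$.

Suppose now that $\gamma>\gamma'$. The spaces $B^p_{\alpha+(n-1)/p}(\mathbb B^1)$ and $B^{p'}_{\alpha'+(n-1)/p'}(\mathbb B^1)$ have $\beta$-indices $\gamma$ and $\gamma'$. By what was just proved, in dimension one, some $\Lambda\subset\mathbb B^1$ is interpolating for the first and not for the second. By Lemma 1.2, $\Lambda\times\{0\}$ belongs to $Int(B^p_\alpha)$ but not to $Int(B^{p'}_{\alpha'})$. ∎

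## §5. Appendix.

The following result was used in §3. For $q\ge1$ it is Amar's theorem [Am3], and the proof below is a variant of his.

**Lemma 5.1.** *If $0<q<p\le\infty$, then $W(H^p)\subset Int(H^q)$, with a bounded linear extension operator.*

*Proof.* Let $\Lambda\in W(H^p)$. By Lemma 1.1, $\Lambda\in W(H^r)$ for all $r\le p$. In particular we may assume $p<\infty$.

Case $q\le1$. Take $f_a$ as in (6) for the space $H^q$. The operator $v\mapsto\sum v_a\delta(a)^{n/q}f_a$ is a bounded extension operator, by the subadditivity of $\|\cdot\|_{H^q}^q$.

Case $q>1$. By the first case, $\Lambda\in Int(H^1)$. By a theorem of Thomas [Th, Theorem 2.2], the measure $\mu$ with mass $\delta(a)^n$ at each $a\in\Lambda$ is then a Carleson measure. Let
$$
\mathcal P(a,\zeta)=\frac{\delta(a)^n}{|1-\langle\zeta,a\rangle|^{2n}}
$$
be the Poisson–Szegő kernel. By the Carleson–Hörmander theorem ([Hö]; see also [Zh, Chapter 5]), the corresponding integral operator $\mathcal P$ is bounded from $L^r(\sigma)$ to $L^r(\mu)$ for $r>1$.

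For finitely supported $v$ put
$$
\mathcal Ev(z)=\sum_av_a\,F_a(\varphi_a(z))\Big(\frac{\delta(a)}{1-\langle z,a\rangle}\Big)^{2n},
$$
so that $\mathcal Ev=v$ on $\Lambda$. Let $p^*<q^*$ be the exponents conjugate to $p$ and $q$, and let $h\ge0$ have norm one in $L^{q^*}(\sigma)$. Since
$$
\int_S|F_a\circ\varphi_a|^p\,\mathcal P(a,\cdot)\,d\sigma=\|F_a\|_{H^p}^p,
$$
two applications of Hölder's inequality give
$$
\int_S|\mathcal Ev|\,h\,d\sigma\lesssim\sum_a\delta(a)^n|v_a|\big(\mathcal P[h^{p^*}](a)\big)^{1/p^*}\le\|v\|_{\ell^q_{n/q}}\big\|\mathcal P[h^{p^*}]\big\|_{L^{q^*/p^*}(\mu)}^{1/p^*}\lesssim\|v\|_{\ell^q_{n/q}} .
$$
Hence $\mathcal E$ extends to a bounded extension operator from $\ell^q_{n/q}$ to $H^q$. ∎
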